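# The Optimal Threshold for Spontaneous Learning from Labels Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much noise can a classifier tolerate if it is only ever retrained on its own labels? Ariosto *et al.* located a spontaneous learning transition for ridge-regularized agents in a Gaussian mixture environment. We determine this transition for the best possible agent, among all update rules that see only the labeled batch and have no preferred direction. The threshold is given by one scalar equation, and we prove both sides of it. Below the critical noise, an explicit message-passing rule starts learning from any initialization within $O(\log N)$ steps in dimension $N$. At and above it, every rule loses its alignment, even from a perfect start. With $\alpha$ samples per dimension, the critical noise variance grows as $\alpha^{3/2}$. The previously reported ceiling grows as $\alpha$, and is strictly exceeded at every $\alpha$. We also obtain the optimal threshold for a student that pools labels from $T$ homogeneous teachers.

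---

Knowledge that is handed down through examples is degraded each time it is copied [2,3]. It can persist if the examples have a structure that pushes successive learners back toward the same rule. Ariosto, Garnier-Brun, Saglietti and Straziota [1] showed that this can happen without any supervision. A linear classifier, repeatedly refitted to its own labels on fresh data, can align with the latent structure of those data and remain aligned. They called such a state a *functional replicator*, and used the replica method to find when it appears for a ridge-regularized convex loss.

Their phase boundary belongs to one family of learners, so it does not say whether a failure to learn is due to the learner or to the labels. This leads to our question: *What is the largest noise at which labels alone can sustain learning?*

Related analyses of self-training start from an informative classifier and follow a prescribed update [4–7]. Those that approach the optimal classifier rely on soft labels or on gradient steps from the current weights [5,6], and thus retain more than hard labels between steps. Optimal retraining has been studied for a fixed dataset with noisy true labels [8]. To our knowledge, none of these works bounds what an arbitrary learner can sustain.

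We answer the question exactly for a single agent, with a proof of impossibility and a matching algorithm. We then carry the analysis over to pooled labels.

*Conceptual framework.—* The environment is that of Ref. [1]. It draws samples from $\frac12\mathcal N(\boldsymbol\mu,\sigma^2\mathbf 1)+\frac12\mathcal N(-\boldsymbol\mu,\sigma^2\mathbf 1)$, where $\boldsymbol\mu\in\mathbb R^N$ is a unit vector. The agent is a unit vector $\boldsymbol w_t$, with alignment $\phi_t=\boldsymbol w_t\cdot\boldsymbol\mu$. At each step it labels $P=\lfloor\alpha N\rfloor$ fresh samples by $\hat y^\nu=\operatorname{sign}(\boldsymbol w_t\cdot\boldsymbol x^\nu)$.

A *label-only rule* produces $\boldsymbol w_{t+1}$ from the pairs $(\boldsymbol x^\nu,\hat y^\nu)$ alone. We require that applying an orthogonal transformation to all samples applies the same transformation to the law of the output. This excludes any direction built into the rule, $\boldsymbol\mu$ in particular. The rule may be random, may depend on $t,N,\alpha,\sigma$, and may use unlimited computation. The turnover of Ref. [1] is label-only for every loss and regularization.

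*Theoretical analysis.—* Let $G$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\zeta$ denote a standard Gaussian variable. Define

$$R=\frac G\Phi,\qquad K(q)=\sqrt{\tfrac2\pi}\;\mathbb E\,R(\sqrt q\,\zeta),\qquad j(q)=\frac{K(q)}{\sqrt{1-q}}.$$

The Bayes-optimal overlap $q_B(\alpha)$ of the teacher–student perceptron [9,10] is the unique solution of

$$\frac{q_B}{1-q_B}=\alpha\,j(q_B).\tag1$$

We set

$$\theta=\sigma^{-2},\qquad\kappa=\alpha\theta^2,\qquad r_0^2=\frac{q_B(1+\theta)^2}{(1+\theta q_B)^2}.$$

The sum $\kappa+r_0^2$ increases with $\theta$ from $q_B$ to infinity. There is therefore a unique noise level $\sigma_\star(\alpha)$ at which

$$\boxed{\;\alpha\theta^2+\frac{q_B(1+\theta)^2}{(1+\theta q_B)^2}=1.\;}\tag2$$

**Result 1.** *Fix $\alpha,\sigma>0$.*

*(a) If $\sigma\ge\sigma_\star$, then for every $\delta>0$ there are $t_0,N_0$ such that $\mathbb E\phi_t^2\le\delta$ for all $t\ge t_0$ and $N\ge N_0$, for every label-only rule and every initialization.*

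*(b) If $\sigma<\sigma_\star$, there are constants $\delta,c,C>0$ and a label-only rule, using a bounded number of matrix–vector products per step, with the following property. From any initialization, with probability tending to one as $N\to\infty$, $\phi_t$ keeps one sign and satisfies $|\phi_t|\ge\delta$ for all $C\log N\le t\le e^{cN}$.*

The quantity behind both statements is the gain per step at small alignment,

$$r=\frac{r_0}{\sqrt{1-\kappa}}\qquad(\kappa<1).\tag3$$

The factor $r_0$ comes from reconstructing the previous weights as well as the labels allow. The factor $(1-\kappa)^{-1/2}$ comes from amplifying the result with the sample covariance. It diverges at $\kappa=1$, where a single unlabeled batch starts to reveal $\boldsymbol\mu$ [11].

Local stability would not be enough for part (a), because the turnover map can be bistable, as it is in the pooled model of Ref. [1]. We prove a global bound. For $\sigma\ge\sigma_\star$, the best mean squared alignment reachable from $\phi$ is asymptotically at most a number $q_\mu$ satisfying

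$$\frac{q_\mu}{1-q_\mu}\le\kappa\,q_\mu+r_0^2\,\frac{\phi^2}{1-\phi^2}.\tag4$$

Since $r_0^2\le1-\kappa$, this forces $q_\mu<\phi^2$ for $0<\phi<1$.

For part (b), let $X$ have rows $\hat y^\nu\boldsymbol x^\nu/\sigma$. Starting from $\boldsymbol m_0=0$ and $\boldsymbol\omega_0=0$, we run the approximate message passing iteration [12]

$$\boldsymbol m_{k+1}=\tfrac1NX^{\mathsf T}\boldsymbol g_k-b_k\boldsymbol m_k,\qquad\boldsymbol\omega_{k+1}=X\boldsymbol m_{k+1}-\boldsymbol g_k,\tag5$$

where $g_k^\nu=g_k(\omega_k^\nu)$ and $b_k=N^{-1}\sum_\nu g_k'(\omega_k^\nu)$. It has a perceptron stage followed by a spectral stage:

$$g_k(\omega)=\begin{cases}\sqrt{1+\gamma_k}\;R\big(\omega/\sqrt{1+\gamma_k}\big),&k<k_1,\\ \omega,&k_1\le k<k_1+k_2.\end{cases}\tag6$$

Here $\gamma_0=0$ and $\gamma_{k+1}=\alpha j\big(\gamma_k/(1+\gamma_k)\big)$. The output $\boldsymbol m=\sum_{i=0}^{k_2}\theta^i\boldsymbol m_{k_1+i}$ has a gain arbitrarily close to $r$. Two small safeguards turn it into the rule of part (b) (End Matter).

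We can now compare with the ceiling $(\sigma_c^\infty)^2=(\sqrt{1+\pi/2\alpha}-1)^{-1}$ that Ref. [1] obtains at strong regularization. Equation (1) gives $q_B\simeq2\alpha/\pi$ at small $\alpha$ and $1-q_B\simeq(K(1)\alpha)^{-2}$ at large $\alpha$, with $K(1)\approx0.72$. Hence:

| | $\alpha\to0$ | $\alpha\to\infty$ |
|---|---|---|
| $(\sigma_c^\infty)^2$, Ref. [1] | $\sqrt{2\alpha/\pi}$ | $4\alpha/\pi$ |
| $\sigma_\star^2$, Eq. (2) | $\sqrt{(1+2/\pi)\,\alpha}$ | $K(1)\,\alpha^{3/2}$ |

The new exponent has a simple origin. The strongly regularized learner loses a fraction of order $1/\alpha$ of $\phi^2$ per step and regains a fraction of order $\theta$. The optimal learner loses only $1-q_B\sim\alpha^{-2}$ and regains $\alpha\theta^2$.

The inequality $\sigma_\star>\sigma_c^\infty$ holds at every $\alpha$. Moreover, within the replica equations of Ref. [1], no convex loss and no ridge penalty reaches $\sigma_\star$ (End Matter).

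*Collective learning with pooled labels.—* We now let $T$ teachers each label a fraction $1/T$ of the batch, with the student knowing who labeled each sample. We adopt the homogeneous setting of Ref. [1]: the teachers have a common alignment $\phi$ and mutually orthogonal transverse components. Let $f_T(\phi)^2$ be the $\limsup$, as $N\to\infty$, of the best mean squared alignment of a label-only student.

**Result 2.** *Let $q=q_B(\alpha/T)$. If*

$$\alpha\theta^2+\frac{Tq\,(1+\theta)^2}{(1+\theta q)^2}\le1,\tag7$$

*then $f_T(\phi)<\phi$ for all $\phi\in(0,1)$. Otherwise $f_T(\phi)>\phi$ for all sufficiently small $\phi>0$.*

Whenever the resulting threshold is finite, it lies strictly beyond the pooled threshold of Ref. [1]. As $T\to\infty$, the learning condition becomes $\frac{2\alpha}\pi(1+\theta)^2+\alpha\theta^2>1$, whereas the condition of Ref. [1] lacks the second term. At small $\alpha$, one optimal agent therefore tolerates more noise than any pool of strongly regularized learners.

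Result 2 concerns the homogeneous map. We do not claim that a finite population remains in a homogeneous state.

*Conclusion.—* Learning from one's own hard labels has a sharp noise limit that no label-only rule can pass, and an efficient rule attains it. The limit balances the error of copying a perceptron from its labels against the gain available from the covariance of the data. The best steady-state alignment inside the learning phase and the optimal long-time behavior of finite populations remain open.

## End Matter

### Properties of the probit functions

The function $R$ is convex, has bounded second derivative, and satisfies $-1<R'(y)=-R(y)(y+R(y))<0$ [13]. The even function

$$\mathcal I(y)=R(y)R(-y)=G(y)[R(y)+R(-y)]$$

decreases in $|y|$, since $(\log\mathcal I)'=-2y+R(-y)-R(y)<0$ for $y>0$. With $v=1-q$, completing the square gives

$$j(q,x):=\frac1v\,\mathbb E\,\mathcal I\Big(\frac{x+\sqrt q\,\zeta}{\sqrt v}\Big)=\frac{G(x)}{\sqrt v}\sum_{c=\pm1}\mathbb E\,R(\sqrt q\,\zeta+cx\sqrt v),\tag8$$

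so $j(q,0)=j(q)$. We use four consequences.

- By unimodality of $\mathcal I$, $j(q,x)\le j(q)$.
- For the same reason, $a(v):=\alpha v\,j(1-v)$ is nondecreasing, with $a(1)=2\alpha/\pi$. Thus Eq. (1), which reads $q_B=a(1-q_B)$, has a unique solution.
- By convexity of $R$, both $K$ and $j$ are increasing.
- From $R(y+R)\le1$ we get $R(y)+R(-y)\le\sqrt{y^2+4}$, so $K\le\sqrt{5/2\pi}<1$.

### No learning above the threshold

By symmetry, take $\phi\ge0$. Write $\epsilon=1-\phi^2$ and $\boldsymbol w=\phi\boldsymbol\mu+\sqrt\epsilon\,\boldsymbol\xi$, where $U=(\boldsymbol\mu,\boldsymbol\xi)$ is an orthonormal frame. We identify its span with $\mathbb R^2$ and use subscripts $\mu,w$ for scalar products with $\boldsymbol\mu,\boldsymbol w$.

The labels are fair signs independent of $X$, so $X$ carries all the information. Relative to the standard Gaussian, a row of $X$ with projection $h\in\mathbb R^2$ has density

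$$L(h)=\mathbb 1[h_w>0]\sum_{c=\pm1}e^{c\sqrt\theta h_\mu-\theta/2}.$$

For $0\preceq Q\prec\mathbf 1$ and $V=\mathbf 1-Q$, define

$$Z(\omega)=\mathbb E\,L(\omega+V^{1/2}\zeta),\qquad J(Q)=\mathbb E_{\omega\sim\mathcal N(0,Q)}\frac{\nabla Z\,\nabla Z^{\mathsf T}}{Z}.$$

**Lemma 1.** *Let the teacher's alignment tend to $\phi\in[0,1]$ as $N\to\infty$. For any sequence of label-only rules with outputs $\boldsymbol w'$, there is a solution $0\preceq Q\prec\mathbf 1$ of*

$$V^{-1}=\mathbf 1+\alpha J(Q)\tag9$$

*such that $\limsup\mathbb E(\boldsymbol\mu\cdot\boldsymbol w')^2\le q_\mu:=Q_{\mu\mu}$.*

Equation (9) has the usual replica-symmetric form [14]. The Supplemental Material derives it without an ansatz. We now bound all of its solutions.

*Bounds on $J$.—* Put

$$p=V_{\mu\mu},\quad b=V_{\mu w},\quad v=V_{ww},\quad q=1-v,$$
$$x=\sqrt\theta\,\phi,\quad y=\omega_w/\sqrt v,\quad\Delta=b\sqrt{\theta/v}.$$

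Then $Z=Z_1+Z_{-1}$, where

$$Z_s=e^{s\sqrt\theta\omega_\mu-s^2\theta q_\mu/2}\,\Phi(y+s\Delta).$$

The exponential tilts the Gaussian so that $y+s\Delta$ has the law of $Y_s=(sx+\sqrt q\,\zeta)/\sqrt v$. We have $\nabla\log Z=g^\mu\boldsymbol\mu+g^w\boldsymbol w$, with

$$g^\mu=\sqrt\theta\,\frac{Z_1-Z_{-1}}Z,\qquad g^w=\frac1{\sqrt v}\sum_c\frac{Z_c}ZR(y+c\Delta).$$

Let $J^{\mu\mu}=\mathbb E[Z(g^\mu)^2]$, and define $J^{\mu w}$ and $J^{ww}$ likewise. We claim that $J^{\mu w}$ has the sign of $b$, and that

$$J^{ww}\le j(q),\qquad J^{\mu\mu}\le\theta^2\big(q_\mu+b^2j(q)\big),\qquad J^{\mu w}\le\theta b\,j(q)\ \text{ if }\ 0\le b\le\phi v.\tag{10}$$

For the first bound, Jensen's inequality gives

$$J^{ww}\le v^{-1}\sum_c\mathbb E[\Phi(Y_c)R(Y_c)^2]=j(q,x)\le j(q).$$

For the second, Cauchy–Schwarz gives

$$\frac{(Z_1-Z_{-1})^2}Z\le2\big(\sqrt{Z_1}-\sqrt{Z_{-1}}\big)^2\le\int_{-1}^1Z_s(\partial_s\log Z_s)^2\,ds.$$

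Center the tilted Gaussian, calling it $\tilde\omega$, and pair $(s,\tilde\omega)$ with $(-s,-\tilde\omega)$. The pair contributes

$$\mathbb E\Big[\Phi(Y_s)\big(\sqrt\theta\tilde\omega_\mu+\Delta R(Y_s)\big)^2+\Phi(-Y_s)\big(\sqrt\theta\tilde\omega_\mu-\Delta R(-Y_s)\big)^2\Big].$$

The cross terms cancel, leaving $\theta q_\mu+\theta b^2j(q,sx)$. Integrating over $s\in[0,1]$ proves the bound.

For the third, write

$$g^\mu=\sqrt\theta\tanh(\sqrt\theta\omega_\mu+B),\qquad B=\tfrac12\int_{-\Delta}^\Delta R(y+s)\,ds.$$

The weight $Zg^w$ is positive and even in $\omega$, so $\tanh(\sqrt\theta\omega_\mu)$ averages to zero against it. This proves the sign claim. For $b\ge0$ it also gives $J^{\mu w}\le\sqrt\theta\,\mathbb E[B\,Zg^w]$.

Term $c$ of the weight has mass $G(x)$, and under it $y+c\Delta\sim\mathcal N(cx\sqrt v,q)$. Therefore

$$J^{\mu w}\le\frac{\sqrt\theta\,G(x)}2\int_{-\Delta}^\Delta\sum_c\mathbb E\,R\big(\sqrt q\,\zeta+c(x\sqrt v-\Delta+s)\big)\,ds.$$

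If $b\le\phi v$, then $|x\sqrt v-\Delta+s|\le x\sqrt v$. Convexity of $R$ and Eq. (8) then bound the right side by $\theta b\,j(q,x)$.

*The global inequality.—* Assume $\kappa+r_0^2\le1$ and $\phi<1$, and put $\Lambda^{\cdot\cdot}=\alpha J^{\cdot\cdot}$. In the coordinates $(h_\mu,h_w)$, Eq. (9) reads

$$\begin{pmatrix}p&b\\b&v\end{pmatrix}^{-1}=\frac1\epsilon\begin{pmatrix}1&-\phi\\-\phi&1\end{pmatrix}+\begin{pmatrix}\Lambda^{\mu\mu}+\Gamma&\Lambda^{\mu w}\\\Lambda^{\mu w}&\Lambda^{ww}\end{pmatrix}\tag{11}$$

with $\Gamma=0$. We allow any $\Gamma\ge0$ for later use.

Applying Eq. (11) to the vector $(b/v,1)$ gives

$$\phi=\frac bv\big(1+\epsilon\Lambda^{\mu\mu}+\epsilon\Gamma\big)+\epsilon\Lambda^{\mu w}.$$

Both terms have the sign of $b$. Hence $0\le b\le\phi v$, and all of Eq. (10) applies.

Next, set $\beta=b/p\ge b$ and $n=1+\epsilon\Lambda^{ww}$. Applying Eq. (11) to $(1,\beta)$ gives

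$$\phi=n\beta+\epsilon\Lambda^{\mu w},\qquad M:=\frac1p-1-\Gamma=\frac{\phi^2-n\beta^2}\epsilon+\Lambda^{\mu\mu}.\tag{12}$$

A diagonal entry of a positive matrix is at least the reciprocal of the corresponding entry of its inverse, so $v\ge\epsilon/n$. Monotonicity of $j$ and $a$ then yields

$$\epsilon\alpha j(q)\le n\,a(\epsilon/n)\le n\bar a,\qquad\bar a:=a(1/n).$$

With this estimate, the three bounds (10) become

$$n-1\le n\bar a,\qquad\epsilon\Lambda^{\mu\mu}\le\epsilon\kappa q_\mu+\theta^2n\bar a\beta^2,\qquad\phi\le n\beta(1+\theta\bar a).$$

The first implies $1/n\ge1-q_B$. Since $\theta^2\bar a<\kappa<1$, the other two give

$$M\le\kappa q_\mu+\frac{\phi^2}\epsilon\big[1-W(1/n)\big],\qquad W(u):=\frac{u\,(1-\theta^2a(u))}{(1+\theta a(u))^2}.$$

Direct expansion shows that $W_0:=W(1-q_B)=1-r_0^2$, so $W_0\ge\kappa$. Writing $K=K(1-u)$, the inequality $W(u)\ge W_0$ is equivalent to

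$$W_0\big(u^{-1/2}+\theta\alpha K\big)^2+\kappa K\sqrt u\le1.$$

The left side increases with $K$, and $K$ decreases with $u$. At fixed $K$, its derivative in $\sqrt u$ is at most $-2W_0+\kappa<0$. It equals one at $u=1-q_B$, so the inequality holds on $[1-q_B,1]$. We conclude that

$$M\le\kappa q_\mu+r_0^2\,\phi^2/\epsilon.\tag{13}$$

For $\Gamma=0$ this is Eq. (4). It gives $q_\mu<\phi^2$ for $0<\phi<1$ and $q_\mu=0$ for $\phi=0$. At $\phi=1$, we have $q_\mu<1$ because $Q\prec\mathbf 1$.

*Long times.—* Fix $\delta>0$. Lemma 1 applies to every convergent sequence of alignments. By compactness, there are $c\in(0,1)$ and $\varepsilon_N\to0$, independent of the rule, such that

$$\mathbb E[\phi_{t+1}^2\mid\phi_t]\le\phi_t^2-c\,\mathbb 1[|\phi_t|\ge\delta]+\varepsilon_N.$$

Using $\mathbb P(|\phi_t|\ge\delta)\ge\mathbb E\phi_t^2-\delta^2$ and iterating, we find

$$\mathbb E\phi_t^2\le(1-c)^t+\delta^2+\varepsilon_N/c.$$

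This proves Result 1(a).

### Learning below the threshold

We may assume $\kappa<1$ and $r>1$. Indeed, if $\kappa\ge1$, we keep only a part of the batch for which $\kappa$ is just below one.

The state evolution of Eq. (5) involves vectors $s_k\in\mathbb R^2$ and fields $\omega_k=h\cdot s_k+\zeta_k$. Here $h=(h_1,h_2)$ has Gaussian density tilted by $L$, and the $\zeta_k$ are centered, jointly Gaussian and independent of $h$. The recursion is

$$s_{k+1}=\alpha\,\mathbb E[hg_k]-b_ks_k,\qquad b_k=\alpha\,\mathbb Eg_k',\qquad\mathbb E\zeta_{k+1}\zeta_{l+1}=\alpha\,\mathbb Eg_kg_l.\tag{14}$$

**Lemma 2.** *Fix the number of iterations. There are $c,C>0$ such that, for all $\phi\in[-1,1]$ and $0<u\le1$, with probability at least $1-Ce^{-cNu^2}$, all $U^{\mathsf T}\boldsymbol m_k$ and $\boldsymbol m_k\cdot\boldsymbol m_l$ are within $u$ of $s_k$ and $S_{kl}:=s_k\cdot s_l+\mathbb E\zeta_k\zeta_l$, respectively.*

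The proof is in the Supplemental Material.

*Linear response.—* The recursion is continuously differentiable near $\phi=0$, as one sees by rotating $h$ so that the half-plane $h_w>0$ is fixed. By the reflection $h_1\to-h_1$, the first component of $s_k$ is odd in $\phi$ and all other parameters are even. Let $D_k$ be the derivative of the first component at $\phi=0$, and $z_k$ the value of the second.

At $\phi=0$, $h_2$ is half-normal and $h_1$ is independent of it, with mean zero and variance $1+\theta$. Define $\mathcal B[F]=\sqrt{2/\pi}\;\mathbb E[F\mid h_2=0]$. Integration by parts on the half-line gives $\mathbb E[h_2F]=\mathcal B[F]+\mathbb E\,\partial_{h_2}F$. Differentiating the indicator in $L$ gives $h_1\delta(h_2)$. Equation (14) therefore yields

$$z_{k+1}=\alpha\mathcal B[g_k],\qquad D_{k+1}=(1+\theta)z_{k+1}+\theta b_kD_k,\qquad\alpha\,\mathbb E[g_k\omega_l]=z_{k+1}z_l+b_kS_{kl}.\tag{15}$$

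In the perceptron stage, we claim that $z_k=\gamma_k$ and $\mathbb E\zeta_k\zeta_l=\gamma_{\min(k,l)}$. Suppose this holds up to step $k$. Under a standard Gaussian prior on $h_2$, the posterior given $\omega_1,\dots,\omega_k$ is then Gaussian, with mean $\omega_k/(1+\gamma_k)$ and variance $1/(1+\gamma_k)$. The function $g_k$ is its density at zero divided by its mass on the positive half-line. Consequently

$$\mathbb E[g_kF]=\mathcal B[F]\quad\text{for every }F(\omega_1,\dots,\omega_k).\tag{16}$$

Taking $F=g_l$ with $l\le k$, and using $\alpha\mathcal B[g_l]=\gamma_{l+1}$, completes the induction. Taking $F=\omega_k$ and using Eq. (15) gives $b_k=-\gamma_{k+1}/(1+\gamma_k)$.

The sequence $\gamma_k$ increases to $\gamma=q_B/(1-q_B)$, so $b_k\to-q_B$. We have $\theta q_B<1$, because $q_B<1$ and $\theta^2q_B\le2\kappa/\pi$. Hence

$$D_k\to\frac{(1+\theta)\gamma}{1+\theta q_B},\qquad S_{kk}\to\gamma(1+\gamma),\qquad\frac{D_k}{\sqrt{S_{kk}}}\to r_0.$$

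In the spectral stage, $\mathcal B[g_k]=0$ and $b_k=\alpha$. For $k,l\ge k_1$ this gives

$$z_{k+1}=0,\qquad D_{k+1}=\alpha\theta D_k,\qquad S_{k+1,l+1}=\alpha S_{kl}.$$

Equation (15) also gives $S_{l+1,k_1}=\gamma_{k_1}z_l+b_{k_1-1}S_{l,k_1-1}$. As $k_1\to\infty$, the last two perceptron iterates coincide in the Gram matrix $S$. For $l=k_1$, the right side thus tends to $\gamma^2-q_B\gamma(1+\gamma)=0$. By induction it tends to zero for every later $l$.

The vectors $\boldsymbol m_{k_1+i}$ are therefore asymptotically orthogonal. Both the response and the squared norm of $\boldsymbol m$ are those of $\boldsymbol m_{k_1}$ multiplied by $\sum_{i=0}^{k_2}\kappa^i$. The gain tends to $r_0(\sum_{i=0}^{k_2}\kappa^i)^{1/2}$, and then to $r$ as $k_2\to\infty$.

*The complete rule.—* Fix $1<\rho<r$. The first safeguard adds an independent $\mathcal N(0,\eta^2\mathbf 1/N)$ vector to the normalized output and normalizes again. Choose $k_1,k_2$, a small $\eta>0$ and $\delta_1>0$ so that the limiting gain is at least some $\rho_1>\rho$ on $0<|\phi|\le\delta_1$.

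The second safeguard switches to $\boldsymbol m_1$ when the alignment is large. We have

$$S_{11}=\tfrac2\pi\big(\alpha+\alpha^2|\mathbb Eh|^2\big),\qquad|\mathbb Eh|\ge\mathbb E|\sqrt\theta\phi+\zeta|,$$

with equality at $\phi=0$. So $S_{11}$ has a strict global minimum at $\phi=0$. Choose a cutoff strictly between this minimum and the minimum over $|\phi|\ge\delta_1$, and use $\boldsymbol m_1$ in place of $\boldsymbol m$ whenever $|\boldsymbol m_1|^2$ exceeds it. The limiting alignment of $\boldsymbol m_1$ is a positive multiple of

$$\sqrt\theta\,[2\Phi(\sqrt\theta\phi)-1]+2\phi\,G(\sqrt\theta\phi),$$

which has the sign of $\phi$.

Up to exponentially small probabilities, the rule selects $\boldsymbol m$ in a neighborhood of $\phi=0$ and $\boldsymbol m_1$ for $|\phi|\ge\delta_1$. In between, either choice gives an alignment of the correct sign, bounded away from zero. Lemma 2 thus provides $\delta>0$ such that

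$$\mathbb P\big(\operatorname{sign}(\phi_t)\,\phi_{t+1}<\min(\rho|\phi_t|,\delta)\,\big|\,\phi_t\big)\le Ce^{-cN\phi_t^2}.\tag{17}$$

For any fixed $A$, the added noise gives $|\phi_{t+1}|\ge A/\sqrt N$ with probability bounded below, uniformly in the current state and in large $N$. Call the steps that follow an attempt, ending either at $|\phi|\ge\delta$ or when the event in Eq. (17) occurs. Its $i$th step fails with probability at most $Ce^{-cA^2\rho^{2i}}$.

For large $A$, an attempt therefore succeeds with probability at least $1/2$, and failed attempts have bounded expected total duration. The alignment reaches $\delta$ in at most $\log N/(2\log\rho)$ steps, plus a delay that is bounded in probability. Each later step fails with probability at most $Ce^{-cN\delta^2}$. A union bound proves Result 1(b).

### Label pooling

The frame $U$ now has $T+1$ columns. Lemma 1 holds with $J$ replaced by the average of the $J_\tau$, where $J_\tau$ involves only $\boldsymbol\mu$ and teacher $\tau$.

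In the coordinates given by $\boldsymbol\mu$ and the teachers, $V^{-1}$ couples each teacher to $\boldsymbol\mu$ only. Eliminating teacher $\tau$ adds to the $\mu\mu$ entry the Schur complement $M_\tau\ge0$ of the positive semidefinite matrix

$$\epsilon^{-1}(\phi,-1)^{\mathsf T}(\phi,-1)+\Lambda_\tau,\qquad\Lambda_\tau=\tfrac\alpha TJ_\tau.$$

Hence $q_\mu/(1-q_\mu)=\sum_\tau M_\tau$. The block of $V$ belonging to $\boldsymbol\mu$ and teacher $\tau$ satisfies Eq. (11) at load $\alpha/T$, with $\Gamma=\sum_{\tau'\ne\tau}M_{\tau'}$.

Under Eq. (7), the bound (13) applies to each teacher. Summing gives Eq. (4) with $r_0^2$ replaced by $Tr_0^2$, where $r_0$ is evaluated at load $\alpha/T$. This proves the first half of Result 2.

For the second half, reduce to $\kappa<1$ as before. Run the perceptron stage once per teacher, setting $g_k=0$ outside that teacher's samples. Then start the spectral stage, on the whole batch, from the sums of the $T$ final vectors and fields.

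At $\phi=0$ the $T$ vectors are orthogonal in state evolution. They point along distinct teachers, and their noise covariances vanish because the $g_k$ have disjoint supports. Summing thus multiplies both the response and the squared norm by $T$. Applying Eq. (15) to each teacher shows, as before, that the spectral iterates are asymptotically orthogonal to this sum and to each other. The gain tends to

$$r_T=\sqrt T\,r_0/\sqrt{1-\kappa},$$

which exceeds one when Eq. (7) fails.

### Comparison with convex losses

This subsection takes the replica equations of Ref. [1] as given. Results 1 and 2 do not depend on it. The method is the Cauchy–Schwarz argument familiar from optimal-loss problems [15].

In the notation of Ref. [1], at the trivial saddle, put $\varrho=R_0/\sqrt{q_0}$ and $d=\delta\hat q_0/(\lambda+\delta\hat q_0)\in[0,1]$. Let $\omega=\varrho h_2+\sqrt{1-\varrho^2}\,\zeta$, with $h_2$ half-normal. Let $g(\omega)$ be $-\sigma\ell'(x^\star)/[\sqrt{q_0}(\lambda+\delta\hat q_0)]$, evaluated at the field $\sigma\sqrt{q_0}\,\omega$.

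The susceptibilities of Ref. [1] satisfy $\alpha\chi_{m\phi}=\theta T\hat R_0$ and $-\alpha\chi_{mm}=\theta\,\delta\hat q_0$. Their saddle-point equations and their gain $r_\ell$ become

$$T\varrho=\alpha\mathcal B[g],\qquad1-T\varrho^2=\alpha\mathbb Eg^2,\qquad d=-\alpha\mathbb Eg',\qquad r_\ell=\frac{T\varrho(1+\theta)}{1+\theta d}.$$

A constant $g$ recovers their $\lambda\to\infty$ formula.

Put $p=\varrho^2$ and $g_*(\omega)=R(\varrho\omega/\sqrt{1-p})/\sqrt{1-p}$. As in Eq. (16), $\mathbb E[g_*F]=\mathcal B[F]$. Thus $g_*$ and $\omega$ are orthogonal, with squared norms $j(p)$ and $1$. Also $\alpha\mathbb E[g\omega]=Tp-d$. Bessel's inequality gives

$$\frac{(Tp-d)^2}\alpha\le Y^2:=1-Tp-\frac{T^2p}{\alpha j(p)}.\tag{18}$$

In particular, $p\le q=q_B(\alpha/T)$.

For $\kappa<1$, set $E=1+\theta Tp$. Then $1+\theta d\ge E-\sqrt\kappa\,Y>0$. The identity $(E-\sqrt\kappa Y)^2=(1-\kappa)(E^2-Y^2)+(Y-\sqrt\kappa E)^2$, together with $p\le1$, yields

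$$\frac{(1+\theta)^2}{r_\ell^2}\ge\frac{1-\kappa}T\Big[1+2\theta+\frac T\alpha\Big(\kappa p+\frac1{j(p)}\Big)\Big]+\frac{(Y-\sqrt\kappa E)^2}{T^2}.\tag{19}$$

The bracket is strictly decreasing in $p$. To see this, tilt a Brownian motion $B_p$ by the martingale $2\Phi(B_p/\sqrt{1-p})$. Its drift $\tilde g=R(B_p/\sqrt{1-p})/\sqrt{1-p}$ is a martingale under the tilted law, with $\mathbb E\tilde g^2=j$ and $\mathbb E\,\partial_B\tilde g=-j$. Itô's formula gives $j'=\mathbb E(\partial_B\tilde g)^2\ge j^2$, that is, $(1/j)'\le-1<-\kappa$.

At $p=q$, the first term of Eq. (19) equals $(1+\theta)^2/r_T^2$. This value of $p$ is allowed only if $Y=0$, and then the second term is positive. By compactness, $\sup r_\ell<r_T$, where the supremum runs over all $(\varrho,d)$ allowed by Eq. (18).

That set does not depend on $\theta$, and $r_\ell$ is continuous and nondecreasing in $\theta$. Every convex loss and ridge penalty therefore has a threshold below the optimal one, by a margin independent of the loss and the penalty.

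## Supplemental Material

### I. Cavity derivation of Lemma 1

Pass to a subsequence along which the $\limsup$ is attained. By rotational symmetry, we may take $U=(\boldsymbol u_1,\boldsymbol u_2)$ to be a uniformly random frame. In this section, $\boldsymbol x^\nu$ denotes a row of $X$.

#### Weak side information

Following a standard perturbation method [10,16], we also reveal $\boldsymbol Y_a=\sqrt{N\lambda_a}\,\boldsymbol u_a+\boldsymbol\Xi_a$. The $\boldsymbol\Xi_a$ are standard Gaussian, and the $\lambda_a$ are known, independent and uniform on $[0,\ell]$, with $\ell\le1$.

Write $\langle\cdot\rangle$ for posterior averages, $\hat U=\langle U\rangle$ and $Q=\hat U^{\mathsf T}\hat U$. Let $C_a$ be the posterior covariance of $\boldsymbol u_a$. Let $NF(\lambda)$ be the relative entropy of the observations with respect to the standard Gaussian. The Gaussian-channel identities [17] read

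$$\partial_{\lambda_a}F=\tfrac12\mathbb EQ_{aa},\qquad\partial_{\lambda_a}\mathbb EQ_{aa}=N\,\mathbb E\|C_a\|_F^2.$$

Averaging over $\lambda$ gives $\mathbb E\|C_a\|_F^2\le1/(N\ell)$. Hence, for independent posterior samples $U^1,U^2$,

$$U^{1\mathsf T}U^2-Q\to0,\qquad U^{1\mathsf T}\hat U-Q\to0\quad\text{in }L^2.\tag{S1}$$

Moreover, any rule satisfies

$$\mathbb E(\boldsymbol\mu\cdot\boldsymbol w')^2\le\mathbb EQ_{11}+\mathbb E\|C_1\|_F=\mathbb EQ_{11}+o(1).$$

#### Smoothing

Replace each row $\boldsymbol x$ by $\sqrt{1-\eta}\,\boldsymbol x+\sqrt\eta\,\boldsymbol\zeta$. The density becomes $L_\eta(h)=\mathbb EL(\sqrt{1-\eta}\,h+\sqrt\eta\,\zeta)$. It is smooth and positive, and $\nabla\log L_\eta$ grows at most linearly. The matrix $J$ becomes $J_\eta(Q)=(1-\eta)J((1-\eta)Q)$, which is continuous on $0\preceq Q\preceq\mathbf 1$.

The quantity $NF$ equals the relative entropy conditional on $U$ minus the mutual information with $U$. Data processing therefore gives

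$$0\le F-F_\eta\le\alpha d_\eta,\qquad d_\eta=\mathbb E[L\log L-L_\eta\log L_\eta](\zeta).$$

Here $d_\eta$ is continuous in $\phi$. It tends to zero with $\eta$, by lower semicontinuity of relative entropy. Integrating $\partial_{\lambda_1}F$ shows that smoothing changes the $\lambda$-averaged $\mathbb EQ_{11}$ by at most $2\alpha d_\eta/\ell$.

We work with the smoothed model from now on. Equation (S1) holds there too, with either $P$ or $P-1$ samples.

#### Integration by parts

Let $\Pi=\mathbf 1-UU^{\mathsf T}$. Given the other column, $\boldsymbol u_a$ ranges over a sphere of dimension $N-2$. Integration by parts on that sphere gives the exact identity

$$(N-2)Q_{ab}=\sum_\nu\big\langle\partial_a\log L_\eta(U^{\mathsf T}\boldsymbol x^\nu)\;\boldsymbol x^\nu\cdot\Pi\hat{\boldsymbol u}_b\big\rangle+\sqrt{N\lambda_a}\,\langle\boldsymbol Y_a\cdot\Pi\hat{\boldsymbol u}_b\rangle.$$

The last term, divided by $N$, is at most $2\sqrt\ell$ in absolute value, up to an error vanishing in $L^1$.

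Multiply by a continuous function $\psi(Q)$, divide by $N$ and take expectations. The planted frame may replace a posterior sample, and the samples are exchangeable. With $\boldsymbol x=\boldsymbol x^1$ and $h=U^{\mathsf T}\boldsymbol x$, the sum contributes

$$\frac PN\,\mathbb E\Big[\psi(Q)\,\nabla\log L_\eta(h)\,\big(\hat U^{\mathsf T}\boldsymbol x-\hat U^{\mathsf T}Uh\big)^{\mathsf T}\Big].\tag{S2}$$

The integrand is uniformly integrable, because $\hat U^{\mathsf T}\boldsymbol x$ is the posterior mean of $h$ and inherits its moment bounds.

#### Removing one sample

A subscript $0$ denotes the posterior without $\boldsymbol x$. Put $\omega=\hat U_0^{\mathsf T}\boldsymbol x$ and $V_0=\mathbf 1-Q_0$.

First let $\boldsymbol x$ be an independent standard Gaussian. The true law has density $L_\eta(h)$ relative to this one. That density is bounded in $L^2$, so convergence in probability transfers to the true law.

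Given two replicas, $(U^{1\mathsf T}\boldsymbol x,U^{2\mathsf T}\boldsymbol x,\omega)$ is Gaussian. By Eq. (S1), its covariance approaches that of $(\omega+V_0^{1/2}\zeta^1,\omega+V_0^{1/2}\zeta^2,\omega)$. Expanding the square then shows that

$$\langle f(U^{\mathsf T}\boldsymbol x)\rangle_0-\mathbb E_\zeta f(\omega+V_0^{1/2}\zeta)\to0\quad\text{in }L^2$$

for every continuous $f$ of at most exponential growth.

Taking $f=L_\eta$ shows that $\langle L_\eta\rangle_0$ is close to $Z_\eta(\omega)$, and so is bounded away from zero in probability. Taking $f=hL_\eta$ gives

$$\hat U^{\mathsf T}\boldsymbol x-\omega-V_0\nabla\log Z_\eta(\omega)\to0.$$

Next, writing $L_\eta^i=L_\eta(U^{i\mathsf T}\boldsymbol x)$, we have

$$\|\hat U-\hat U_0\|_F^2\,\langle L_\eta\rangle_0^2=\big\langle\operatorname{Tr}[(U^1-\hat U_0)^{\mathsf T}(U^2-\hat U_0)]\,L_\eta^1L_\eta^2\big\rangle_0\to0,$$

by Eq. (S1) and Cauchy–Schwarz. Thus both $Q$ and $\hat U^{\mathsf T}U$ can be replaced by $Q_0$ in Eq. (S2). What remains is

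$$\alpha\,\mathbb E\Big[\psi(Q_0)\,\nabla L_\eta(h)\big(\omega-Q_0h+V_0\nabla\log Z_\eta(\omega)\big)^{\mathsf T}\Big]+o(1),$$

where, given $Q_0$, $\omega\sim\mathcal N(0,Q_0)$ and $h=\omega+V_0^{1/2}\zeta$.

The vector $\omega-Q_0h$ is centered and independent of $h$, so it drops out. Averaging $\nabla L_\eta$ at fixed $\omega$ gives $\nabla Z_\eta$. The expression therefore equals $\alpha\,\mathbb E[\psi(Q_0)J_\eta(Q_0)V_0]+o(1)$.

Since $\psi$ is arbitrary, every subsequential limit law of $Q$ is supported on matrices satisfying

$$\big|\big(Q-\alpha J_\eta(Q)V\big)_{ab}\big|\le2\sqrt\ell\quad\text{for all }a,b.\tag{S3}$$

#### Removing the perturbations

Choose $\ell_n\to0$ and $\eta_n\to0$ with $d_{\eta_n}/\ell_n\to0$. For each $n$, pick $Q_n$ in the support of a limit law, with $(Q_n)_{11}$ at least its mean under that law.

Let $v_n$ be the smallest eigenvalue of $\mathbf 1-Q_n$. The bounds $J^{\mu\mu}\le\theta$ and $J^{ww}\le j(q)\le v^{-1/2}$ give $\operatorname{Tr}J_{\eta_n}(Q_n)\le2\theta+2v_n^{-1/2}$. Testing Eq. (S3) on the corresponding eigenvector yields

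$$1-v_n\le2\alpha(\theta v_n+\sqrt{v_n})+o(1).$$

So $v_n$ stays away from zero. Any limit point $Q$ then satisfies $Q\prec\mathbf 1$ and $Q=\alpha J(Q)V$, which is Eq. (9). By construction, $Q_{11}$ bounds the $\limsup$. This proves Lemma 1.

With $T$ teachers, we use one side channel per column and replace $N-2$ by $N-T-1$. The sum over samples splits into $T$ exchangeable groups, and group $\tau$ contributes $(\alpha/T)J_\tau V$. The other steps are unchanged.

### II. State evolution with finite-size errors

We prove Lemma 2 by Gaussian conditioning [18], in the finite-sample form developed in Refs. [19]. We include the argument because we need uniformity in $\phi$. To cover pooling, $g_k$ may depend on the sub-batch and on all earlier fields. The correction in Eq. (5) is then $\sum_ib_{ki}\boldsymbol m_i$, with $b_{ki}=N^{-1}\sum_\nu\partial_ig_k^\nu$.

Write $X=HU^{\mathsf T}+\mathsf Z$. The rows of $H$ are independent and uniformly sub-Gaussian, and $\mathsf Z$ is an independent standard Gaussian matrix on $U^\perp$. Let $\boldsymbol n_k=\Pi\boldsymbol m_k$.

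The symbol $\simeq$ denotes an error with the tail stated in Lemma 2. For vectors in $\mathbb R^P$, the error is measured by the norm divided by $\sqrt N$.

Let $\boldsymbol a_0,\boldsymbol a_1,\dots$ be the Gram–Schmidt basis of $\boldsymbol g_0,\boldsymbol g_1,\dots$, and let $\boldsymbol e_1,\boldsymbol e_2,\dots$ be that of $\boldsymbol n_1,\boldsymbol n_2,\dots$. Reveal $\mathsf Z^{\mathsf T}\boldsymbol a_0,\mathsf Z\boldsymbol e_1,\mathsf Z^{\mathsf T}\boldsymbol a_1,\dots$ in turn. Each product is a fresh Gaussian outside the finitely many directions already revealed. Completing it with independent Gaussians in those directions gives

$$\mathsf Z^{\mathsf T}\boldsymbol a_k=\boldsymbol\xi_k+\sum_{i\le k}(\boldsymbol\chi_i\cdot\boldsymbol a_k)\boldsymbol e_i+O(1),\qquad\mathsf Z\boldsymbol e_k=\boldsymbol\chi_k+\sum_{i<k}(\boldsymbol\xi_i\cdot\boldsymbol e_k)\boldsymbol a_i+O(1).\tag{S4}$$

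The $\boldsymbol\xi_i\in U^\perp$ and $\boldsymbol\chi_i\in\mathbb R^P$ are independent standard Gaussian vectors, independent of $H$. Each $O(1)$ is a standard Gaussian vector in a subspace of dimension at most $k$.

Let $(c_{il})$ be the Cholesky factor of the covariance of the $\zeta_i$. Suppose that for $i\le k$,

$$U^{\mathsf T}\boldsymbol m_i\simeq s_i,\qquad\boldsymbol e_l\cdot\boldsymbol n_i\simeq c_{il},\qquad\boldsymbol\omega_i\simeq Hs_i+\sum_lc_{il}\boldsymbol\chi_l.\tag{S5}$$

The functions $g_k$ and their derivatives are Lipschitz. By Bernstein's inequality, $H^{\mathsf T}\boldsymbol g_k/N$, $\boldsymbol g_k\cdot\boldsymbol g_l/N$, $b_{ki}$ and $\boldsymbol\chi_l\cdot\boldsymbol g_k/N$ are therefore $\simeq$ their state-evolution values. In particular $U^{\mathsf T}\boldsymbol m_{k+1}\simeq s_{k+1}$, and Gaussian integration by parts gives $\boldsymbol\chi_l\cdot\boldsymbol g_k/N\simeq\sum_ib_{ki}c_{il}$.

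Since $\boldsymbol\chi_l\cdot\boldsymbol a_i$ is a standard Gaussian for $i<l$, Eq. (S4) yields

$$\tfrac1N\mathsf Z^{\mathsf T}\boldsymbol g_k\simeq\tfrac1N\sum_{i\le k}(\boldsymbol a_i\cdot\boldsymbol g_k)\boldsymbol\xi_i+\sum_ib_{ki}\boldsymbol n_i.$$

The correction in Eq. (5) cancels the last sum, so $\boldsymbol n_{k+1}\simeq N^{-1}\sum_i(\boldsymbol a_i\cdot\boldsymbol g_k)\boldsymbol\xi_i$. It follows that

$$\boldsymbol n_{k+1}\cdot\boldsymbol n_{l+1}\simeq\frac{\boldsymbol g_k\cdot\boldsymbol g_l}N,\qquad\frac{\boldsymbol\xi_i\cdot\boldsymbol n_{k+1}}{\sqrt N}\simeq\frac{\boldsymbol a_i\cdot\boldsymbol g_k}{\sqrt N}.$$

The second identity in Eq. (S4) now gives

$$\mathsf Z\boldsymbol n_{k+1}\simeq\sum_l(\boldsymbol e_l\cdot\boldsymbol n_{k+1})\boldsymbol\chi_l+\boldsymbol g_k,$$

and the term $\boldsymbol g_k$ cancels in $\boldsymbol\omega_{k+1}$.

It remains to pass from the Gram matrix of the $\boldsymbol n_i$ to its Cholesky factor. This map is Lipschitz near positive definite matrices, and the limiting Gram matrix $\alpha\,\mathbb Eg_ig_l$ is positive definite by induction. Indeed, each new $g_k$ is either a nonzero constant on a sub-batch not used before, or strictly monotone on its sub-batch in the newest field. That field has a Gaussian component independent of $h$ and of all earlier fields.

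Continuity and compactness make the smallest eigenvalue uniformly positive over $\phi\in[-1,1]$. Hence Eq. (S5) holds at step $k+1$, which proves Lemma 2.

## References

[1] S. Ariosto, J. Garnier-Brun, L. Saglietti, and D. Straziota, *Spontaneous and collective learning in a minimal agent-environment model*, arXiv:2509.23212.

[2] T. L. Griffiths and M. L. Kalish, Cogn. Sci. **31**, 441 (2007).

[3] B. Chazelle and C. Wang, *Self-sustaining iterated learning*, arXiv:1609.03960.

[4] S. Oymak and T. C. Gulcu, in *AISTATS* (2021), p. 3601; see also arXiv:2006.11006.

[5] S. Frei, D. Zou, Z. Chen, and Q. Gu, *Self-training converts weak learners to strong learners in mixture models*, arXiv:2106.13805.

[6] T. Takahashi, *The role of pseudo-labels in self-training linear classifiers on high-dimensional Gaussian mixture data*, arXiv:2205.07739.

[7] M. Wu, A. Y. Yang, and Q. Sun, *Why self-training helps and hurts: denoising vs. signal forgetting*, arXiv:2602.14029.

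[8] A. Javanmard, R. Das, A. Epasto, and V. Mirrokni, *Self-boost via optimal retraining*, arXiv:2505.15195.

[9] M. Opper and D. Haussler, Phys. Rev. Lett. **66**, 2677 (1991).

[10] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, Proc. Natl. Acad. Sci. **116**, 5451 (2019).

[11] M. Biehl and A. Mietzner, J. Phys. A **27**, 1885 (1994); J. Baik, G. Ben Arous, and S. Péché, Ann. Probab. **33**, 1643 (2005).

[12] S. Rangan, *Generalized approximate message passing for estimation with random linear mixing*, in *ISIT* (2011).

[13] M. R. Sampford, Ann. Math. Stat. **24**, 130 (1953).

[14] P. Reimann and C. Van den Broeck, Phys. Rev. E **53**, 3989 (1996); B. Aubin *et al.*, *The committee machine*, in *NeurIPS* (2018).

[15] M. Advani and S. Ganguli, Phys. Rev. X **6**, 031034 (2016); H. Taheri, R. Pedarsani, and C. Thrampoulidis, *Fundamental limits of ridge-regularized empirical risk minimization in high dimensions*, in *AISTATS* (2021).

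[16] M. Lelarge and L. Miolane, Probab. Theory Relat. Fields **173**, 859 (2019).

[17] D. Guo, S. Shamai, and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005); M. Payaró and D. P. Palomar, *ibid.* **55**, 3613 (2009).

[18] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014); M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).

[19] C. Rush and R. Venkataramanan, IEEE Trans. Inf. Theory **64**, 7264 (2018); G. Li and Y. Wei, arXiv:2208.03313.
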